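\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathsf K}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Quantitative Homogenization without Coercivity\\ and Lam\'e--Stokes Systems of Arbitrary Geometry}
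\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study homogenization of elastic media whose bulk modulus is bounded below but otherwise arbitrary, and may be infinite on any measurable set. The medium is periodic or random with finite range of dependence. No separation, connectedness or boundary buffer is assumed. We show that the displacement and a potential of the pressure solve exactly a uniformly elliptic system of \(2d\) equations. For the traction problem we obtain the optimal \(O(\e)\) rate for the displacement in \(L^2\) and for the full stress in the dual of \(H^1\), with a necessary factor \(|\log\e|^{1/2}\) for random planar media. We prove large-scale Lipschitz and pressure estimates up to the boundary. They hold pointwise in piecewise H\"older media, however close the interfaces are. A second reduction shows that the interior theory does not depend on positivity. Every periodic linear constitutive law that is well posed in \(L^2\) satisfies the large-scale Lipschitz estimate and homogenizes at the rate \(O(\e)\), and corresponding statements hold for random laws. This covers sign-changing coefficients and gives the exact admissible range of the first Lam\'e parameter.
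\end{abstract}

\section{Introduction}

An elastic composite may contain phases that have finite shear stiffness but cannot change volume. Its equilibrium is governed by the Lam\'e system in the compressible phases and by the Stokes system in the others \cite{FJ24}. Wang \cite{W} proved optimal convergence rates and uniform bounds for strain and pressure under three hypotheses: the incompressible phase is a periodic array of separated inclusions, the material parameters are fixed, and an elastic buffer lines the outer boundary. We ask which of these hypotheses are needed. More generally, we ask which property of a constitutive law is responsible for the estimates of quantitative homogenization.

Let \(d\ge2\), let \(\Sy\) be the space of symmetric \(d\times d\) matrices, and let \(\I\) be the identity. We write \(M^s,M^a\) for the symmetric and skew parts of a matrix, and \(\Sigma'=\Sigma-d^{-1}(\tr\Sigma)\I\) for \(\Sigma\in\Sy\). Our conventions are \((\nabla v)_{ij}=\partial_jv_i\), \(\D v=(\nabla v)^s\) and \((\diver\sigma)_i=\partial_j\sigma_{ij}\).

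We describe a material by its compliance, a symmetric linear map \(S:\Sy\to\Sy\). Fix \(\Lambda\ge1\), and let \(\M\) be the set of compliances with
\begin{equation}\label{eq:class}
 \Lambda^{-1}|\Sigma'|^2\le S\Sigma:\Sigma\le\Lambda|\Sigma|^2\qquad(\Sigma\in\Sy).
\end{equation}
Note that \(|S\Sigma|^2\le\Lambda S\Sigma:\Sigma\). An isotropic material has
\[
 S\Sigma=\frac{\Sigma'}{2\mu}+\frac{\tr\Sigma}{d(d\lambda+2\mu)}\,\I .
\]
It belongs to \(\M\) when \(\Lambda^{-1}\le2\mu\le\Lambda\) and \(\Lambda^{-1}\le d\lambda+2\mu\le\infty\). For \(\lambda=\infty\), the relation \(\D u=S\sigma\) is the Stokes law \(\diver u=0\), \(\sigma=2\mu\D u+p\I\), with \(p=\tr\sigma/d\). An estimate for \(\sigma\) therefore controls the full pressure.

\medskip\noindent\textbf{(G)} Let \(\Omega\subset\R^d\) be a bounded connected Lipschitz domain and let \(L\ge1\). The measurable field \(S:\R^d\to\M\) is either \(\mathbb Z^d\)-periodic, or random and \(\R^d\)-stationary with unit range of dependence. For \(0<\e<1\), the compliance of the body is any measurable \(S_\e:\Omega\to\M\) such that
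\[
 S_\e(x)=S(x/\e)\qquad\text{if }\dist(x,\partial\Omega)>L\e .
\]

The incompressible set may thus have any volume fraction and may be connected. It may be cut by \(\partial\Omega\) or removed from a buffer. Stokes systems with variable viscosity are included.

Let \(\mathcal R\) be the space of rigid displacements, and let \(V\) consist of the fields in \(H^1(\Omega;\R^d)\) that are \(L^2\)-orthogonal to \(\mathcal R\). Loads \((f,g)\) are always deterministic and do no work on \(\mathcal R\). We seek \((u_\e,\sigma_\e)\in V\times L^2(\Omega;\Sy)\) with
\begin{equation}\label{eq:problem}
 -\diver\sigma_\e=f,\quad \D u_\e=S_\e\sigma_\e\quad\text{in }\Omega,\qquad \sigma_\e n=g\quad\text{on }\partial\Omega,
\end{equation}
in the weak sense. The effective solution \((u_0,\sigma_0)\) solves the same problem with the constant compliance defined by
\begin{equation}\label{eq:Shat}
 \widehat S\Sigma:\Sigma=\min\bigl\{\E[S\sigma:\sigma]:\ \sigma\text{ stationary and symmetric},\ \diver\sigma=0,\ \E\sigma=\Sigma\bigr\}.
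\end{equation}
Section~\ref{sec:mixed} shows that both problems are well posed.

For a random variable \(X\), write \([X]_p=(\E|X|^p)^{1/p}\). In the periodic case, stationary means periodic, \(\E\) applied to a field is its cell average, and \([X]_p=|X|\). Put
\[
 \delta=\e\log^{1/2}(2+1/\e)\quad\text{if \(S\) is random and \(d=2\)},\qquad \delta=\e\quad\text{otherwise}.
\]

\subsection{Main results}

None of the constants in the first theorem depends on the microstructure or on an upper bound for the bulk modulus.

\begin{theorem}[Quantitative homogenization]\label{thm:rate}
Assume \textup{(G)} and \(\partial\Omega\in C^{1,1}\), and let \(\|f\|_{L^2(\Omega)}+\|g\|_{H^{1/2}(\partial\Omega)}\le1\). The following hold for \(0<\e<1\) and \(1\le p<\infty\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \textbf{Displacement and stress errors.}
\begin{equation}\label{eq:rate}
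 \bigl[\|u_\e-u_0\|_{L^2(\Omega)}+\|\sigma_\e-\sigma_0\|_{H^1(\Omega)^*}\bigr]_p\le C\delta .
\end{equation}
\item \textbf{First-order approximation.} Let \(\chi,\tau\) be the correctors of Proposition~\ref{prop:corrector}, and let \(\zeta\) be the smoothed and truncated effective stress \eqref{eq:zeta}. Set
\[
 e(U)=\|u_\e-u_0-\e\chi(x/\e)\zeta\|_{H^1(U)}+\|\sigma_\e-\tau(x/\e)\zeta\|_{L^2(U)}.
\]
Then \([e(\Omega)]_p\le C\delta^{1/2}\), and \([e(\Omega')]_p\le C_{\Omega'}\delta\) for every \(\Omega'\Subset\Omega\).
\end{enumerate}
The constants depend only on \(d,\Lambda,L,\Omega,p\), and the last one also on \(\Omega'\).
\end{theorem}

The order \(\delta\) in \eqref{eq:rate} is optimal in every case, including the logarithm; see Proposition~\ref{prop:sharp}.

Pointwise bounds require some smoothness below the scale \(\e\). Fix \(0<\alpha<\kappa<1\) and \(Q=(-1,1)^d\). We call a medium \emph{layered in \(Q\)} if there are at most \(L\) functions \(\psi_1<\psi_2<\cdots\) of \(y'\in(-1,1)^{d-1}\), with \(\|\nabla\psi_j\|_{C^\kappa}\le L\), that have two properties. The body occupies \(Q\cap\{y_d>\psi_1(y')\}\), which may be all of \(Q\). The coefficient has \(C^\kappa\) norm at most \(L\) in each of the layers cut out by the graphs.

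\medskip\noindent\textbf{(L)} For every \(x\in\overline\Omega\), in suitable orthogonal coordinates centered at \(x\) and after dilation by \(L/\e\), the medium \(S_\e\) is layered in \(Q\).

\medskip
This condition allows interfaces to be arbitrarily close to each other and to \(\partial\Omega\).

\begin{theorem}[Global Lipschitz and pressure estimates]\label{thm:lip}
Assume \textup{(G)}, \(\partial\Omega\in C^{1,\kappa}\), \(f=0\) and \(g\in C^\alpha(\partial\Omega)\). For every \(0<\e<1\) and \(x\in\overline\Omega\) there is \(\mathcal Y\ge1\), independent of \(g\) and with \([\mathcal Y]_p\le C_p\) for all \(p<\infty\), such that
\begin{equation}\label{eq:large}
 r^{-d}\int_{\Omega\cap B_r(x)}\bigl(|\nabla u_\e|^2+|\sigma_\e|^2\bigr)\le C\|g\|_{C^\alpha(\partial\Omega)}^2\qquad(r\ge\e\mathcal Y).
\end{equation}
If \textup{(L)} also holds, then \(|\nabla u_\e|+|\sigma_\e|\le C\mathcal Y^{d/2}\|g\|_{C^\alpha(\partial\Omega)}\) a.e.\ in \(\Omega\cap B_{c\e}(x)\). In particular, periodic media satisfying \textup{(L)} obey
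\begin{equation}\label{eq:sup}
 \|\nabla u_\e\|_{L^\infty(\Omega)}+\|\sigma_\e\|_{L^\infty(\Omega)}\le C\|g\|_{C^\alpha(\partial\Omega)}.
\end{equation}
Here \(c,C\) depend only on \(d,\Lambda,L,\alpha,\kappa,\Omega\), and \(C_p\) only on \(d,\Lambda,p\).
\end{theorem}

Estimate \eqref{eq:sup} contains \cite[Theorem~1.2]{W}. The two-sided bound on the shear modulus is needed for pointwise estimates that ignore the gaps; see Remark~\ref{rem:shear}.

Our third result says that, away from boundaries, solvability in \(L^2\) is the only structural hypothesis needed. Let \(m\ge1\), \(\mathbb F=\R^{m\times d}\times\R^{m\times d}\), and
\[
 \mathcal H=\{(\nabla u,J)\in L^2(\R^d;\mathbb F):\diver J=0\}.
\]
A \emph{linear law} is a relation \(\Gamma(x)(\nabla u,J)=0\), where \(\Gamma(x):\mathbb F\to\R^{md}\) is linear and measurable in \(x\).

\medskip\noindent\textbf{(W)} We have \(|\Gamma|\le\Lambda\), and \(z\mapsto\Gamma z\) maps \(\mathcal H\) bijectively onto \(L^2(\R^d;\R^{md})\), with inverse of norm at most \(\Lambda\).

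\medskip
Condition (W) is invariant under dilations. Hence every source \(h\in L^2(\R^d;\mathbb F)\) determines a unique \(z_\e\in h+\mathcal H\) with \(\Gamma(x/\e)z_\e=0\). For random laws we quantify ergodicity by the inequality
\begin{equation}\label{eq:LSI}
 \E\Bigl[X^2\log\frac{X^2}{\E X^2}\Bigr]\le L\,\E\int_{\R^d}\bigl(\operatorname{osc}_{B_L(x)}X\bigr)^2\,\mathrm dx
\end{equation}
for all random variables \(X\), where the oscillation is taken over changes of the coefficient in \(B_L(x)\). Poisson inclusions of fixed size are an example \cite{GNO21}.

\begin{theorem}[Homogenization of well-posed laws]\label{thm:general}
Let \(\Gamma\) be periodic, or stationary and ergodic, and satisfy \textup{(W)} almost surely.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \textbf{Lipschitz estimate.} There is an almost surely finite \(r_*\), with \(r_*\le C\) in the periodic case, such that every \(z=(\nabla u,J)\in L^2(B_R)\) with \(\diver J=0\) and \(\Gamma z=0\) in \(B_R\) satisfies
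\[
 \fint_{B_r}|z|^2\le C\fint_{B_R}|z|^2\qquad(r_*\le r\le R).
\]
\item \textbf{Convergence rate.} Suppose that \(\Gamma\) is periodic, or that \(d\ge3\) and \eqref{eq:LSI} holds. Then there are a subspace \(\widehat{\mathcal L}\subset\mathbb F\) and a stationary field of linear maps \(P(y):\widehat{\mathcal L}\to\ker\Gamma(y)\), with \(\E P=\mathrm{Id}\), such that the following holds. For every \(h\in H^1(\R^d;\mathbb F)\) there is a unique \(z_0\in h+\mathcal H\) with values in \(\widehat{\mathcal L}\), and
\[
 \bigl[\|z_\e-P(x/\e)\K_\e z_0\|_{L^2(\R^d)}\bigr]_p\le C_p\,\e\,\|\nabla h\|_{L^2(\R^d)}\qquad(1\le p<\infty),
\]
where \(\K_\e\) is mollification at scale \(\e\).
\end{enumerate}
Here \(C\) depends only on \(d,m,\Lambda\), and \(C_p\) also on \(L,p\).
\end{theorem}

No symmetry, sign or coercivity is assumed. For \(J=a\nabla u\), condition (W) means that \(\diver(a\nabla\,\cdot\,):\dot H^1\to\dot H^{-1}\) is invertible, and \(a\) may change sign. For isotropic elasticity with \(\mu_1\le\mu(x)\le\mu_2\), it holds for every geometry when \(\lambda(x)\in\R\cup\{\infty\}\) stays away from \([-2\mu_2,-2\mu_1]\). No point of this interval can be admitted; see Proposition~\ref{prop:range}.

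\subsection{Related work and proof strategy}

For coercive systems, large-scale regularity goes back to Avellaneda and Lin \cite{AL} in the periodic case and to Armstrong and Smart \cite{AS} in the random case. The optimal stochastic theory is due to Armstrong, Kuusi and Mourrat \cite{AKM} and to Gloria, Neukamm and Otto \cite{GNO20,GNO21,GO}. Gradient bounds independent of the gaps between interfaces are due to Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}.

Systems with a pressure have been treated by redoing these arguments for each model. See \cite{GS,GX} for periodic Stokes systems and \cite{CDX,DLX} for Stokes systems with piecewise regular coefficients. Apart from \cite{W}, the closest work is that of Gu and Zhuge \cite{GZ} on random nearly incompressible elasticity. They prove a small algebraic rate and large-scale estimates, in the interior and at Dirichlet boundaries, assuming \(\lambda_0\le\lambda(x)\le\lambda_0+\Lambda\). They describe this bound on the oscillation as technical but crucial. It excludes mixtures of compressible and incompressible phases. Our theorems need no such bound. To our knowledge, the random case of Theorem~\ref{thm:rate} is new even for the Stokes system with random viscosity.

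Degenerate shear stiffness is a different regime, which we do not treat. Uniform estimates for soft or stiff separated inclusions are given in \cite{FJ25,LD}, and gradient concentration between close cavities is studied in \cite{LZ}. For sign-changing periodic coefficients, \cite{BDT,BCRR} prove uniform solvability and qualitative homogenization. We know of no earlier uniform Lipschitz estimate in that setting.

The main step is Theorem~\ref{thm:reduction}. We add the unknown \(w=\nabla\Delta^{-1}\tr\sigma\) and show that \((u,w)\) solves a divergence-form system satisfying the pointwise Legendre condition. Its coefficient is an explicit function of \(S(x)\), so it inherits periodicity, independence and piecewise smoothness. Corrector bounds and interior estimates then follow from the coercive theory. At a traction boundary we let \(w\) extend outside the body and double the system by reflection. Theorem~\ref{thm:general} uses a second reduction, in which the law becomes the zero set of a coercive least-squares energy.

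Several ingredients of these reductions are classical. In the plane, Cherkaev, Lurie and Milton \cite{CLM} showed that a constant shift of the compliance leaves the stress unchanged. Adding to the test function a field whose divergence is the pressure is the T-coercivity argument for Stokes systems \cite{J}. Coercive least-squares formulations are standard in numerical analysis \cite{CMM}. What is new here is that they can be arranged as second-order systems with local coefficients, and that this transfers the quantitative theory.

For the boundary value problem we follow the order of arguments in \cite{W}. The duality proof of the \(L^2\) rate adapts \cite{SZ}. Truncation at distance \(\delta\), rather than \(\e\), gives the correct power of the logarithm. The boundary iteration is that of \cite{AS,Sh}. Its comparison step uses a form of the homogenization commutator identity; compare \cite{GO}.

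Sections~\ref{sec:mixed} and \ref{sec:local} contain the reduction, the correctors and the local estimates. Sections~\ref{sec:rate}, \ref{sec:lip} and \ref{sec:general} prove the three theorems.

\section{Mixed formulation and elliptic reduction}\label{sec:mixed}

Norms without a subscript are \(L^2\) norms over the domain under consideration.

\subsection{Stability and well-posedness}

Let \(U\) be a bounded connected Lipschitz domain, let \(S:U\to\M\) be measurable, and let \(\Pi\) be the \(L^2(U)\)-projection onto \(\mathcal R\). Given \(T\in L^2(U;\Sy)\) and a functional \(\mathfrak l\in H^1(U;\R^d)^*\) vanishing on \(\mathcal R\), consider
\begin{equation}\label{eq:mixed}
 \D u=S\sigma+T,\qquad \int_U\sigma:\nabla\varphi=\mathfrak l(\varphi)\quad(\varphi\in H^1(U;\R^d)),\qquad \Pi u=0 .
\end{equation}

\begin{proposition}[Stability]\label{prop:stab}
Problem \eqref{eq:mixed} has a unique solution in \(H^1(U;\R^d)\times L^2(U;\Sy)\). For all \(z\in H^1(U;\R^d)\) and \(\pi\in L^2(U;\R^{d\times d})\),
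\begin{equation}\label{eq:stab}
 \|z\|_{H^1}+\|\pi\|\le C\Bigl(\|\D z-S\pi^s\|+\|\pi^a\|+\|\Pi z\|+\sup_{\|\varphi\|_{H^1}\le1}\int_U\pi:\nabla\varphi\Bigr),
\end{equation}
where \(C=C(d,\Lambda,U)\).
\end{proposition}

The proof is given in Appendix~\ref{app:stab}. Call \(\pi\) \emph{equilibrated} if the supremum in \eqref{eq:stab} vanishes. Suppose that \(\pi\) is equilibrated and that \((v,\rho)\) solves \eqref{eq:mixed} with \(\mathfrak l(\varphi)=\int_Uf\cdot\varphi\). Testing with \(z\) and using \(\int_U\pi:\nabla v=0\) gives the duality identity
\begin{equation}\label{eq:dual}
 \int_U(f\cdot z+T:\pi)=\int_U\rho:(\D z-S\pi^s)-\int_U\nabla v:\pi^a .
\end{equation}

\subsection{The elliptic reduction}

A field \(\Theta=(\Theta_{ijk})\) is called skew if \(\Theta_{ijk}=-\Theta_{ikj}\). Then \((\diver\Theta)_{ij}=\partial_k\Theta_{ijk}\) is divergence free. Put \(\N M=(\tr M)\I-M^T\). We have
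\begin{equation}\label{eq:null}
 (\N\nabla v)_{ij}=\partial_k(\delta_{ij}v_k-\delta_{ik}v_j),\qquad \N M:M=(\tr M)^2-|M^s|^2+|M^a|^2 .
\end{equation}
In particular, \(\diver\N\nabla v=0\).

Let \(\beta=(8d^2\Lambda)^{-1}\). For \(S\in\M\), let \(A\) be the inverse of the map \(\Sigma\mapsto S\Sigma+(\tr\Sigma)\I\) on \(\Sy\). By \eqref{eq:class}, it exists and \(|A|\le\Lambda\). For \(M,N\in\R^{d\times d}\), define
\begin{equation}\label{eq:A}
\begin{gathered}
 s=A\bigl(M^s+(\tr N)\I\bigr),\qquad q=\tr N-\tr s,\qquad \mathsf j=q\I+N^a+2d\beta s-\beta\N N,\\
 \A[S](M,N)=(s+\beta\N M,\ \mathsf j).
\end{gathered}
\end{equation}

\begin{theorem}[Elliptic reduction]\label{thm:reduction}
For \(S\in\M\) we have \(|\A[S]|\le C(d,\Lambda)\) and
\begin{equation}\label{eq:legendre}
 \A[S](M,N):(M,N)\ge\tfrac\beta2\bigl(|M|^2+|N|^2\bigr).
\end{equation}
Let \(U\) be bounded and open, let \(S:U\to\M\) be measurable, and evaluate \(s,q\) at \((M,N)=(\nabla u,\nabla w)\).
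\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose that \(\diver\sigma=0\) and \(\D u=S\sigma\) in \(U\), and let \(w=\nabla\Delta^{-1}(\mathbf 1_U\tr\sigma)\). Then \(s=\sigma\), \(\|\nabla w\|_{L^2(\R^d)}=\|\tr\sigma\|_{L^2(U)}\), and
\begin{equation}\label{eq:big}
 \diver\bigl(\A[S](\nabla u,\nabla w)\bigr)=0\quad\text{in }U.
\end{equation}
\item Conversely, every \(H^1\) solution of \eqref{eq:big} satisfies \(\diver s=0\), \(\D u=Ss-q\I\) and \(\Delta q=0\).
\end{enumerate}
\end{theorem}

\begin{proof}
The definition of \(s\) is equivalent to \(M^s=Ss-q\I\). Hence \(s:M+q\tr N=Ss:s+q^2\). Using \(\tr s=\tr N-q\) and \eqref{eq:null}, we find
\[
 s:M+\mathsf j:N=Ss:s+q^2+(1-\beta)|N^a|^2+\beta|N^s|^2+2d\beta\,s':N^s+\beta\tr N(\tr N-2q).
\]
The last term is at least \(-\beta q^2\). By \eqref{eq:class},
\begin{gather*}
 2d\beta|s'||N^s|\le\tfrac\beta2|N^s|^2+2d^2\beta|s'|^2\le\tfrac\beta2|N^s|^2+\tfrac14Ss:s,\\
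 |M^s|^2\le2|Ss|^2+2dq^2\le2d\Lambda(Ss:s+q^2).
\end{gather*}
Therefore
\begin{equation}\label{eq:partial}
 s:M+\mathsf j:N\ge\tfrac12(Ss:s+q^2)+\tfrac\beta2|N|^2\ge2\beta|M^s|^2+\tfrac\beta2|N|^2 .
\end{equation}
Adding \(\beta\N M:M\ge\beta(|M^a|^2-|M^s|^2)\) proves \eqref{eq:legendre}.

In (i) we have \(\diver w=\tr\sigma\) and \((\nabla w)^a=0\), so \(s=\sigma\) and \(q=0\). The flux is \((\sigma+\beta\N\nabla u,\ 2d\beta\sigma-\beta\N\nabla w)\), which is divergence free. The norm identity is Plancherel's theorem.

In (ii), the first \(d\) equations say that \(\diver s=0\). The others then reduce to \(\diver(q\I+(\nabla w)^a)=0\), and taking the divergence gives \(\Delta q=0\).
\end{proof}

\subsection{Correctors and the effective equation}

We use three results on coercive systems. Let \(\B\) be a bounded coefficient field, periodic or stationary and ergodic, such that \(\int\B\nabla W:\nabla W\ge c\int|\nabla W|^2\) for vector-valued \(W\in C_c^\infty(\R^d)\). Symmetry is not required. Constants depend on the dimensions and on these two bounds.

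\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=*]
\item \cite[Lemma~1]{GNO20}. There are fields \(\phi_\xi\) and skew fields \(\Xi_\xi\), linear in the constant gradient \(\xi\), such that \(\B(\xi+\nabla\phi_\xi)=\widehat\B\xi+\diver\Xi_\xi\) with \(\widehat\B\) constant. Their gradients are stationary, square integrable and of mean zero.
\item \cite[Theorem~1]{GNO20}. There is \(C\) with the following property. Suppose that \(\inf_b\fint_{B_r(y)}|(\phi,\Xi)-b|^2\le r^2/C\) for all \(r\ge r_*\). Then every solution of \(\diver\B\nabla W=0\) in \(B_R(y)\) satisfies \(\fint_{B_r(y)}|\nabla W|^2\le C\fint_{B_R(y)}|\nabla W|^2\) for \(r_*\le r\le R\). A finite \(r_*\) exists almost surely.
\item Put \(\mathfrak m(y)=(\fint_{B_1(y)}|(\phi,\Xi)|^2)^{1/2}\). After fixing the additive constants, \(\mathfrak m\le C\) in the periodic case. If \(\B\) is pointwise elliptic with unit range of dependence, then for all \(p<\infty\),
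\[
 [\mathfrak m(y)]_p\le C_p\quad(d\ge3),\qquad [\mathfrak m(y)]_p\le C_p\log^{1/2}(2+|y|)\quad(d=2);
\]
see \cite[Corollary~2]{GO}. For \(d\ge3\) the same bound holds under \eqref{eq:LSI}, without pointwise ellipticity \cite[Theorems~2 and 4]{GNO21}.
\end{enumerate}

We also use the standard identity \(\E[J:\nabla\phi]=0\) for a stationary divergence-free \(J\) and a stationary gradient of mean zero.

Until Section~\ref{sec:general}, we take \(\B=\A[S]\) with \(S\) as in (G). Define
\begin{equation}\label{eq:X}
 \X(y)=1+\sup_{r\ge1}\ \frac1r\inf_b\fint_{B_r(y)}|(\phi,\Xi)-b|^2 .
\end{equation}
We have \(\X(0)\le1+C\sum_{j\ge0}2^{-j}\fint_{B_{2^{j+2}}}\mathfrak m^2\). By (E3) and stationarity, \([\X(y)]_p\le C_p\) for every \(y\). In (E2) one may take \(r_*=C\X(y)\).

\begin{proposition}[Correctors and effective compliance]\label{prop:corrector}
We have \(\widehat S\in\M\). There are fields \(\chi(y)\Sigma\) and skew fields \(\Theta(y)\Sigma\) in \(H^1_{\rm loc}\), linear in \(\Sigma\in\Sy\) and with stationary mean-zero gradients, such that
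\begin{equation}\label{eq:cell}
 \tau\Sigma:=\Sigma+\diver(\Theta\Sigma)\in\Sy,\qquad S\,\tau\Sigma=\widehat S\Sigma+\D(\chi\Sigma).
\end{equation}
The pair \((\chi,\Theta)\) is the image of \((\phi,\Xi)\) under a constant linear map of norm at most \(C(d,\Lambda)\).
\end{proposition}

\begin{proof}
Let \(E\in\Sy\) and \(\xi=(E,0)\). Write \(\phi_\xi=(\phi^1,\phi^2)\) and \(\Xi_\xi=(\Xi^1,\Xi^2)\), and evaluate \(s,q\) at \(\xi+\nabla\phi_\xi\). By Theorem~\ref{thm:reduction}(ii), the stationary field \(q\) is harmonic. The mean value property and the ergodic theorem give \(q\equiv\E q=-\tr\E s\). Hence
\[
 \diver s=0,\qquad Ss=E-(\tr\E s)\I+\D\phi^1 .
\]
If \(\E s=0\), then \(\E[Ss:s]=0\), so \(Ss=0\) and \(E=\E[Ss]=0\). Thus \(E\mapsto\E s\) is a bijection of \(\Sy\).

Given \(\Sigma\), choose \(E\) with \(\E s=\Sigma\). Set \(\tau\Sigma=s\), \(\chi\Sigma=\phi^1\) and \(\widehat S\Sigma=E-(\tr\Sigma)\I\). This gives the second relation in \eqref{eq:cell}. The first follows from (E1) and \eqref{eq:null}, with
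\[
 (\Theta\Sigma)_{ijk}=\Xi^1_{ijk}-\beta(\delta_{ij}\phi^1_k-\delta_{ik}\phi^1_j).
\]
For every stationary, symmetric, divergence-free \(\sigma\), we obtain \(\E[S\tau\Sigma:\sigma]=\widehat S\Sigma:\E\sigma\). Thus \(\widehat S\) is symmetric, \(\tau\Sigma\) is a minimizer in \eqref{eq:Shat}, and the two definitions of \(\widehat S\) agree. Jensen's inequality gives
\[
 \widehat S\Sigma:\Sigma=\E[Ss:s]\ge\Lambda^{-1}\max\{|\Sigma'|^2,|\widehat S\Sigma|^2\}.
\]
Therefore \(\widehat S\in\M\) and \(|E|\le C|\Sigma|\).
\end{proof}

\begin{remark}[The reduction commutes with homogenization]
For general \(\xi=(M,N)\), the field \(q\) is again constant, and \(Ss=M^s+q\I+\D\phi^1\). Pairing with \(\tau\Sigma\) gives \(\widehat S\,\E s=M^s+q\I\). Hence \(\widehat{\A[S]}=\A[\widehat S]\). The first component of the commutator \((\A[S]-\A[\widehat S])(\xi+\nabla\phi_\xi)\) is then \(\widehat A(\widehat S-S)s\), where \(\widehat A\) is associated with \(\widehat S\). In the random case, \cite[Theorem~2]{GO} therefore shows that \(R^{d/2}((S-\widehat S)\tau)(R\,\cdot\,)\) converges in law to a Gaussian white noise as \(R\to\infty\).
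\end{remark}

\section{Local interface and boundary estimates}\label{sec:local}

Let \(O\) be a bounded open set and \(U=O\cap\{x_d>\psi(x')\}\), with \(\psi\) Lipschitz. Suppose that \(\D u=S\sigma+T\) in \(U\) and
\begin{equation}\label{eq:localweak}
 \int_U\sigma:\nabla\varphi=\int_U(F:\nabla\varphi+f\cdot\varphi)\qquad(\varphi\in H^1_0(O;\R^d)).
\end{equation}
A bounded traction \(g\) on the graph is of this form, with \(f=0\) and
\begin{equation}\label{eq:F}
 F(x)=(g/n_d)(x',\psi(x'))\otimes e_d .
\end{equation}

For \(u\in H^1(U)\) and \(w\in H^1(O)\), define \(s\) by \eqref{eq:A} in \(U\) and put \(s=0\) in \(O\setminus U\). Define \(q\) and \(\mathsf j\) by \eqref{eq:A} throughout \(O\), and set
\[
 \mathfrak b[(u,w),(\varphi,\vartheta)]=\int_Us:\nabla\varphi+\int_O\mathsf j:\nabla\vartheta .
\]
Outside \(U\) we have \(\mathsf j:N\ge\beta|N|^2\). Estimate \eqref{eq:partial} and Korn's inequality in a Lipschitz epigraph therefore give
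\begin{equation}\label{eq:bcoercive}
 \mathfrak b[(\varphi,\vartheta),(\varphi,\vartheta)]\ge c\bigl(\|\nabla\varphi\|_{L^2(U)}^2+\|\nabla\vartheta\|_{L^2(O)}^2\bigr)\qquad(\varphi,\vartheta\in H_0^1(O;\R^d)).
\end{equation}
For a solution of \eqref{eq:localweak}, take \(w=\nabla\Delta^{-1}(\mathbf 1_U\tr\sigma)\). Then \(s=\sigma+AT\) in \(U\) and \(q=-\mathbf 1_U\tr(AT)\). Thus
\begin{equation}\label{eq:bweak}
 \mathfrak b[(u,w),(\varphi,\vartheta)]=\int_U\bigl[(F+AT):\nabla(\varphi+2d\beta\vartheta)+f\cdot(\varphi+2d\beta\vartheta)-\tr(AT)\diver\vartheta\bigr].
\end{equation}
The traction problem has become a coercive transmission problem.

\begin{lemma}[Regularity for constant compliance]\label{lem:const}
Let \(S\in\M\) be constant.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item In a bounded connected \(C^{1,1}\) domain, the solution of \eqref{eq:mixed} with loads \((f,g)\) satisfies \(\|u\|_{H^2}+\|\sigma\|_{H^1}\le C(\|f\|+\|g\|_{H^{1/2}}+\|T\|_{H^1})\).
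\item Suppose that \(\diver\sigma=0\) and \(\D u=S\sigma\) in \(B_1^+=B_1\cap\{x_d>0\}\), with zero traction on the flat part. Then \(u,\sigma\) are smooth up to that part, and \(\|\nabla^2u\|_{L^\infty(B_{1/2}^+)}\le C(\|\nabla u\|+\|\sigma\|)\).
\end{enumerate}
The constants depend only on \(d,\Lambda\) and the domain.
\end{lemma}

\begin{proof}
In (i), extend \(g\) to an \(H^1\) field and \(n\) to a Lipschitz field. Then \eqref{eq:localweak} holds in each boundary chart with \(F=g\otimes n\in H^1\) and with \(f+\diver F\) in place of \(f\). After flattening, the coefficients of \(\mathfrak b\) are Lipschitz on each side of the boundary. By \eqref{eq:bcoercive}, the usual tangential difference quotients in \eqref{eq:bweak} bound the tangential derivatives of \((\nabla u,\nabla w)\) in \(L^2\); see \cite[Chapter~4]{McL}.

Inside the body, the differential operator of \(\mathfrak b\) is that of \(\A[S]\), since \(\diver\N\nabla u=0\). By \eqref{eq:legendre}, the equations can be solved for the second normal derivatives. Interior estimates, Proposition~\ref{prop:stab} and the identity \(\sigma=s-AT\) complete (i).

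In (ii) the coefficients are constant on each side, so the argument can be repeated for derivatives of every order. Sobolev embedding gives the result.
\end{proof}

For discontinuous coefficients we use the estimate of Li and Nirenberg \cite[Theorem~1.1]{LN} in its local form.

\begin{enumerate}[label=\textup{(E4)},leftmargin=*]
\item Let a cube be divided into layers by finitely many ordered \(C^{1,\kappa}\) graphs. Let \(\B\) and \(F\) be \(C^\alpha\) in each layer, and let \(\int\B\nabla W:\nabla W\) be coercive on \(H_0^1\) of the cube. If \(\diver\B\nabla W=\diver F\), then
\[
 |\nabla W|\le C\bigl(\|\nabla W\|+\max\nolimits_{\rm layers}\|F\|_{C^\alpha}\bigr)
\]
in the concentric cube of half the size. The constant depends on the dimensions, the cube, the exponents, the number of graphs and the stated bounds. It does not depend on the distances between the graphs.
\end{enumerate}

\begin{theorem}[Local interface estimate]\label{thm:local}
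Let \(S\) take values in \(\M\) and be layered in \(Q\), with body \(U\) and \(0\in\overline U\). Suppose that \(\diver\sigma=0\) and \(\D u=S\sigma\) in \(U\), with traction \(g\) on \(Q\cap\partial U\). Then
\[
 |\nabla u|+|\sigma|\le C\bigl(\|\nabla u\|_{L^2(U)}+\|\sigma\|_{L^2(U)}+\|g\|_{C^\alpha}\bigr)\quad\text{a.e. in }U\cap B_c,
\]
where \(c,C\) depend only on \(d,\Lambda,L,\alpha,\kappa\).
\end{theorem}

\begin{proof}
At a fixed positive distance from the graph of \(\psi_1\), apply Theorem~\ref{thm:reduction}(i) and (E4). It remains to treat a neighborhood of fixed size of a point on that graph.

Flatten the graph and write \(\mathfrak b\) in the new coordinates, on a small cube \(O\) whose upper half is the body. Let \(\iota(y)=(y',-y_d)\). For fields on \(O\) with \(3d\) components, set
\[
 \widetilde{\mathfrak b}[(v,w_1,w_2),(\varphi,\vartheta_1,\vartheta_2)]
 =\mathfrak b[(v,w_1),(\varphi,\vartheta_1)]+\mathfrak b[(v,w_2)\circ\iota,(\varphi,\vartheta_2)\circ\iota].
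\]
The two terms control \(\nabla v\) in the upper and lower halves, respectively. By \eqref{eq:bcoercive}, the form \(\widetilde{\mathfrak b}\) is coercive on \(H_0^1(O;\R^{3d})\). Its coefficients are \(C^\kappa\) between the ordered graphs \(\pm(\psi_j-\psi_1)\).

Let \(\bar u\) be the even extension of \(u\). By \eqref{eq:bweak} and \eqref{eq:F}, the triple \((\bar u,w,w\circ\iota)\) solves the system of \(\widetilde{\mathfrak b}\) with piecewise \(C^\alpha\) divergence-form data. Now (E4) bounds \(\nabla u\) and \(\nabla w\), and hence also \(\sigma=s\).
\end{proof}

\begin{remark}[The shear modulus cannot degenerate]\label{rem:shear}
Take an incompressible isotropic body with \(\mu=\mu_*\) in the layer \(0<x_d<t\) and \(\mu=1\) elsewhere. Two solutions are
\[
 u=e_1\int_0^{x_d}\frac1\mu,\quad\sigma=e_1\otimes e_d+e_d\otimes e_1;\qquad u=x_1e_1-x_de_d,\quad\sigma=4\mu\,e_1\otimes e_1 .
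\]
For \(t=\min\{\mu_*^2,\mu_*^{-2}\}\), their \(L^2\) norms stay bounded. The first gradient is unbounded as \(\mu_*\to0\), and the second stress is unbounded as \(\mu_*\to\infty\).
\end{remark}

\section{Quantitative homogenization}\label{sec:rate}

\subsection{First-order approximation and residual estimates}

Let \(\K_\e\) be convolution with a standard nonnegative mollifier supported in \(B_\e\). We have \(\|F-\K_\e F\|\le C\e\|\nabla F\|\) on \(\R^d\). Jensen's inequality and Fubini's theorem give
\begin{equation}\label{eq:product}
 \bigl\||(\phi,\Xi)(x/\e)|\,\K_\e F\bigr\|_{L^2(U)}\le C\|\mathfrak m(x/\e)F\|_{L^2(U+B_\e)},
\end{equation}
and the same bound holds for \((\chi,\Theta)\).

Put \(t_0=2L\delta\) and
\[
 \Omega(t)=\{x\in\Omega:\dist(x,\partial\Omega)<t\},\qquad \mathcal O=\{x\in\R^d:\dist(x,\partial\Omega)<5t_0\}.
\]
The trace inequality on translates of the boundary charts gives
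\begin{equation}\label{eq:layer}
 \|F\|_{L^b(\mathcal O)}\le C\delta^{1/b}\|F\|_{H^1(\R^d)},\qquad 2\le b\le\tfrac{2d}{d-1}.
\end{equation}
Fix a ball \(B\) containing \(\overline\Omega\cup\mathcal O\) for all \(\e<1\), and define
\[
 \omega(x)=1+\frac\e\delta\,\mathfrak m(x/\e),\qquad Z=1+\Bigl(\frac1\delta\int_{\mathcal O}\omega^{2d}\Bigr)^{1/(2d)}+\delta^{1/2}\sup_B\omega .
\]
By (E3), \([\omega(x)]_p\le C_p\) on bounded sets. The supremum is controlled by the values of \(\omega\) at \(C\e^{-d}\) grid points, so \([\sup_B\omega]_p\le C_p\e^{-d/p}\). Take \(p\ge4d\) and use \(\delta^{1/2}\le C\e^{1/4}\) and \(|\mathcal O|\le C\delta\). This gives \([Z]_p\le C_p\) for all \(p<\infty\).

Let \((u_\e,\sigma_\e)\) and \((u_0,\sigma_0)\) solve \eqref{eq:mixed} in \(\Omega\) with the same data \((T,\mathfrak l)\) and with compliances \(S_\e\) and \(\widehat S\). Suppose that \(\sigma_0\in H^1(\Omega)\), and extend it boundedly to \(H_0^1(B;\Sy)\). For \(t\in\{t_0,2t_0\}\), take a smooth \(\eta\) with \(0\le\eta\le1\) and \(|\nabla\eta|\le C/t\), equal to zero on \(\Omega(t)\) and to one on \(\Omega\setminus\Omega(2t)\). Set
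\begin{equation}\label{eq:zeta}
 \zeta=\eta\K_\e\sigma_0,\qquad z=u_\e-u_0-\e\chi(x/\e)\zeta,\qquad \pi=\sigma_\e-\sigma_0-\e\diver\bigl(\Theta(x/\e)\zeta\bigr).
\end{equation}
In Theorem~\ref{thm:rate} we take \(t=t_0\).

\begin{lemma}[Residual estimate]\label{lem:res}
The field \(\pi\) is equilibrated, and
\[
 |\D z-S_\e\pi^s|+|\pi^a|+|\sigma_\e-\tau(x/\e)\zeta-\pi|\le\mathfrak r_1+\mathfrak r_2,
\]
where \(\mathfrak r_2\) vanishes outside \(\Omega(2t)\) and
\begin{equation}\label{eq:res}
 \|\mathfrak r_1\|\le C\delta\|\omega\nabla\sigma_0\|_{L^2(B)},\qquad \|\mathfrak r_2\|\le CZ\delta^{1/2}\|\sigma_0\|_{H^1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:H1}
 \bigl\|\e|(\chi,\Theta)(x/\e)|\,\zeta\bigr\|\le C\delta\|\omega\sigma_0\|_{L^2(B)},\qquad \|z\|_{H^1}+\|\pi\|\le CZ\delta^{1/2}\|\sigma_0\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
The divergence of a compactly supported skew field is orthogonal to gradients, so \(\pi\) is equilibrated. On the support of \(\zeta\) we have \(S_\e=S(x/\e)\). By \eqref{eq:cell}, up to terms bounded by \(C\e|(\chi,\Theta)(x/\e)||\nabla\zeta|\),
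\[
 \pi=\sigma_\e-\tau(x/\e)\zeta-(\sigma_0-\zeta),\qquad \D z=S_\e\bigl(\sigma_\e-\tau(x/\e)\zeta\bigr)-\widehat S(\sigma_0-\zeta).
\]
Since \(\sigma_0-\zeta=(1-\eta)\sigma_0+\eta(\sigma_0-\K_\e\sigma_0)\), we may take
\begin{align*}
 \mathfrak r_1&=C|\sigma_0-\K_\e\sigma_0|+C\e|(\chi,\Theta)(x/\e)||\K_\e\nabla\sigma_0|,\\
 \mathfrak r_2&=C\mathbf 1_{\Omega(2t)}\bigl(|\sigma_0|+\e\delta^{-1}|(\chi,\Theta)(x/\e)||\K_\e\sigma_0|\bigr).
\end{align*}
Estimate \eqref{eq:product} gives the first inequalities in \eqref{eq:res} and \eqref{eq:H1}. With H\"older's inequality and \eqref{eq:layer}, it also gives
\[
 \|\mathfrak r_2\|\le C\|\omega\|_{L^{2d}(\mathcal O)}\|\sigma_0\|_{L^{2d/(d-1)}(\mathcal O)}\le CZ\delta^{1/2}\|\sigma_0\|_{H^1}.
\]
Finally, \(\delta\omega\le Z\delta^{1/2}\) on \(B\), and \(\Pi z=-\Pi(\e\chi(x/\e)\zeta)\). The last assertion follows from \eqref{eq:stab}.
\end{proof}

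\subsection{Convergence rates and optimality}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Lemma~\ref{lem:const} gives \(\|\sigma_0\|_{H^1}\le C\). The global estimate in (ii) is thus contained in Lemma~\ref{lem:res}. Put
\[
 X=\delta\bigl(\|\omega\sigma_0\|_{L^2(B)}+\|\omega\nabla\sigma_0\|_{L^2(B)}+Z^2\bigr).
\]
Since \(\sigma_0\) is deterministic, Minkowski's inequality gives \([X]_p\le C\delta\).

Take \(f_*\perp\mathcal R\) and a symmetric \(T_*\) with \(\|f_*\|+\|T_*\|_{H^1}\le1\). Let \((v_\e,\rho_\e)\) and \((v_0,\rho_0)\) be the corresponding solutions of \eqref{eq:mixed} for \(S_\e\) and \(\widehat S\). Then
\[
 \|v_\e\|_{H^1}+\|\rho_\e\|+\|v_0\|_{H^2}+\|\rho_0\|_{H^1}\le C .
\]
Apply \eqref{eq:H1} to these solutions with \(t=2t_0\). The corrector terms then vanish on \(\Omega(2t_0)\). Together with \eqref{eq:layer}, this yields
\[
 \|\nabla v_\e\|_{L^2(\Omega(2t_0))}+\|\rho_\e\|_{L^2(\Omega(2t_0))}\le CZ\delta^{1/2}.
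\]
Now let \(z,\pi\) be the errors of the original problem, with \(t=t_0\). By \eqref{eq:dual} and \eqref{eq:res},
\[
 \Bigl|\int_\Omega(f_*\cdot z+T_*:\pi)\Bigr|\le C\|\mathfrak r_1\|+CZ\delta^{1/2}\|\mathfrak r_2\|\le CX .
\]
The variable \(X\) does not depend on \((f_*,T_*)\), so we may take the supremum for each realization. Since \(\|\Pi z\|\le CX\), we obtain
\begin{equation}\label{eq:weakerr}
 \|z\|+\|\pi^s\|_{H^1(\Omega)^*}\le CX .
\end{equation}
By the first inequality in \eqref{eq:H1}, the two corrector terms in \eqref{eq:zeta} are bounded by \(CX\) in \(L^2\) and \(H^1(\Omega)^*\), respectively. This proves (i).

For the interior estimate, take \(\theta\in C_c^\infty(\Omega)\) equal to one on \(\Omega'\). We may assume that \(\e\) is so small that \(\mathfrak r_2=0\) on its support. Since \(\pi\) is equilibrated,
\[
 \int_\Omega\theta\pi:\nabla\varphi=-\int_\Omega\pi:(\varphi\otimes\nabla\theta)\le C\bigl(\|\pi^s\|_{H^1(\Omega)^*}+\|\mathfrak r_1\|\bigr)\|\varphi\|_{H^1}.
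\]
Apply \eqref{eq:stab} to \((\theta z,\theta\pi)\) and use \eqref{eq:weakerr}. We get \(\|\theta z\|_{H^1}+\|\theta\pi\|\le CX\), and hence \(e(\Omega')\le CX\).
\end{proof}

The next example uses phases of equal shear modulus, whose special structure goes back to Hill \cite{Hill}.

\begin{proposition}[Optimality of the rate]\label{prop:sharp}
Let \(\mu=1\), and let \(\lambda=\infty\) on a set \(D\) and \(\lambda=1\) elsewhere. Take for \(D\) either \(\mathbb Z^d+B_{1/4}\) or the union of the balls of radius \(1/2\) centered at the points of a homogeneous Poisson process. For \(f=0\), \(g=n\), \(p=2\) and small \(\e\), the left-hand side of \eqref{eq:rate} is at least \(c\delta\).
\end{proposition}

\begin{proof}
Let \(X\) be the sum of the two norms in \eqref{eq:rate}. Put \(b=(\lambda+2)^{-1}\) and \(h_\e=d^{-1}\tr\sigma_\e+2(1-d^{-1})\diver u_\e\), and define \(h_0\) from \((u_0,\sigma_0)\) in the same way. Away from the boundary layer,
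\[
 \diver u_\e=b(x/\e)h_\e,\qquad \sigma_\e=2(\nabla u_\e)^a+h_\e\I-2\N\nabla u_\e .
\]
Taking two divergences shows that \(h_\e\) is harmonic there. We have \(\sigma_0=\I\) and \(\diver u_0=\widehat S\I:\I\ge0\), so \(h_0\ge1\) is constant.

Fix a nonzero \(0\le\theta\in C_c^\infty(\Omega)\). Since \(\|h_\e-h_0\|_{H^{-1}(\Omega)}\le CX\), harmonicity gives \(|h_\e-h_0|\le CX\) on the support of \(\theta\). Hence
\[
 G:=\theta\bigl(h_0b(x/\e)-\diver u_0\bigr)=\theta\diver(u_\e-u_0)-\theta b(x/\e)(h_\e-h_0)
\]
satisfies \(\|G\|_{H^{-1}(\R^d)}\le CX\).

In the periodic case, test \(G\) with \(\e\theta e^{2\pi ik\cdot x/\e}\), where \(k\ne0\) indexes a nonzero Fourier coefficient of \(b\). This gives \(X\ge c\e\).

In the Poisson case, the covariance function \(\mathsf c\) of \(b\) is nonnegative, is supported in \(\overline{B_1}\), and has positive integral. For \(|\xi|\le1/\e\), the Fourier transform of \(G\) therefore satisfies
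\[
 \E|\widehat G(\xi)|^2\ge\iint\theta(x)\theta(y)\,\mathsf c\Bigl(\frac{x-y}\e\Bigr)\cos\bigl(\xi\cdot(x-y)\bigr)\,\mathrm dx\,\mathrm dy\ge c\e^d .
\]
Thus \(\E X^2\ge c\e^d\int_{|\xi|\le1/\e}(1+|\xi|^2)^{-1}\,\mathrm d\xi\ge c\delta^2\).
\end{proof}

\section{Uniform Lipschitz and full pressure estimates}\label{sec:lip}

We work under the hypotheses of Theorem~\ref{thm:lip}, and write
\[
 G=\|g\|_{C^\alpha(\partial\Omega)},\qquad \mathcal E(x,r)=\Bigl(r^{-d}\int_{\Omega\cap B_r(x)}|\nabla u_\e|^2+|\sigma_\e|^2\Bigr)^{1/2}.
\]

\subsection{Interior Lipschitz estimates}

\begin{proposition}\label{prop:int}
If \(B_R(x)\subset\Omega\) and \(S_\e=S(\cdot/\e)\) in \(B_R(x)\), then \(\mathcal E(x,r)\le C\mathcal E(x,R)\) for \(\e\X(x/\e)\le r\le R\).
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:reduction}(i) in \(B_R(x)\), and then (E2) to \((u_\e,w)\). Use \(|\sigma_\e|\le C(|\nabla u_\e|+|\nabla w|)\) on the small ball and \(\|\nabla w\|\le C\|\sigma_\e\|\) on the large one. The constant factor in \(r_*=C\X\) is absorbed by volume comparison.
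\end{proof}

\subsection{Boundary Lipschitz estimates}

Fix \(x_0\in\partial\Omega\) and write \(\X=\X(x_0/\e)\). Choose orthogonal coordinates centered at \(x_0\) in which \(\Omega\) agrees in a fixed ball with \(\{x_d>\psi(x')\}\), where \(\psi(0)=0\) and \(|\nabla\psi(x')|\le\min\{C|x'|^\kappa,1/4\}\). The radii below are smaller than a fixed constant, so that all sets lie in this chart. Put \(\Psi(y)=(y',y_d+\psi(y'))\), \(\widetilde u=u_\e\circ\Psi\), \(n_0=-e_d\), and
\[
 \mathcal A(r)=G+\frac1r\inf_{b\in\R^d}\Bigl(\fint_{B_r^+}|\widetilde u-b|^2\Bigr)^{1/2}.
\]

\begin{lemma}[Boundary energy estimate]\label{lem:cacc}
Let \(U_r=B_r\cap\{x_d>\psi(x')\}\), with \(\psi(0)=0\) and \(|\nabla\psi|\le1/4\), and let \(S:U_{2r}\to\M\) be measurable. Suppose that \(\diver\sigma=0\) and \(\D u=S\sigma\) in \(U_{2r}\), with traction \(g\) on the graph. Then, for every \(b\in\R^d\),
\[
 \|\nabla u\|_{L^2(U_r)}+\|\sigma\|_{L^2(U_r)}\le C(d,\Lambda)\bigl(r^{-1}\|u-b\|_{L^2(U_{2r})}+r^{d/2}\|g\|_{L^\infty}\bigr).
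\]
\end{lemma}

The proof is given in Appendix~\ref{app:cacc}. In particular,
\begin{equation}\label{eq:EA}
 \mathcal E(x_0,r)\le C\mathcal A(4r).
\end{equation}

\begin{lemma}[Local comparison]\label{lem:comp}
Let \(\gamma=1/(2d+6)\) and \(\nu(r)=r^\alpha+(\e\X/r)^\gamma\). For \(r\ge\e\X\) there is a pair \((\bar u,\bar\sigma)\) such that \(\diver\bar\sigma=0\) and \(\D\bar u=\widehat S\bar\sigma\) in \(B_r^+\), \(\bar\sigma n_0=g(x_0)\) on the flat part, and
\[
 \frac1r\Bigl(\fint_{B_r^+}|\widetilde u-\bar u|^2\Bigr)^{1/2}\le C\nu(r)\mathcal A(16r).
\]
\end{lemma}

\begin{proof}
Write \(\mathcal A=\mathcal A(16r)\), so that \(\mathcal E(x_0,4r)\le C\mathcal A\). Fix a smooth convex domain \(D_1\) with \(B_1^+\subset D_1\subset B_2^+\), and let \(D_r=rD_1\).

\smallskip\noindent\textbf{Step 1: The comparison solution.}
The field \((\sigma_\e\circ\Psi)(\nabla\Psi)^{-T}\) is divergence free. Its traction on the flat boundary is \(\widetilde g(y')=g(y',\psi(y'))(1+|\nabla\psi|^2)^{1/2}\). Set
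\[
 \widetilde\sigma=(\sigma_\e\circ\Psi)(\nabla\Psi)^{-T}-(\widetilde g(y')-g(x_0))\otimes n_0-W,
\]
where \(W\) is the strictly lower triangular constant matrix for which \(\int_{D_r}\widetilde\sigma^a=0\). Since \(We_d=0\), the field \(\widetilde\sigma\) is divergence free with traction \(g(x_0)\) on the flat part. The symmetry of \(\sigma_\e\) gives \(|W|\le Cr^\alpha\mathcal A\), and therefore
\begin{equation}\label{eq:flat}
 \Bigl(\fint_{D_r}|\widetilde\sigma-\sigma_\e\circ\Psi|^2+|\nabla\widetilde u-(\nabla u_\e)\circ\Psi|^2\Bigr)^{1/2}\le Cr^\alpha\mathcal A .
\end{equation}
The functional \(\varphi\mapsto\int_{D_r}\widetilde\sigma:\nabla\varphi\) vanishes on \(\mathcal R\). Let \((\bar u,\bar\sigma)\) solve \eqref{eq:mixed} in \(D_r\) with this load, \(T=0\) and compliance \(\widehat S\). Add a rigid displacement to \(\bar u\) so that \(z=\widetilde u-\bar u\perp\mathcal R\). The field \(\pi=\widetilde\sigma-\bar\sigma\) is equilibrated, so \(\bar\sigma\) has the required divergence and traction.

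\smallskip\noindent\textbf{Step 2: Duality.}
Rescale lengths and displacements by \(1/r\), keeping the notation. The microscopic scale becomes \(\e'=\e/r\). We may assume \(z\ne0\). Let \((v,\rho)\) solve the effective problem in \(D_1\) with body force \(z/\|z\|\). By Lemma~\ref{lem:const}, \(\|v\|_{H^2}+\|\rho\|_{H^1}\le C\). Identity \eqref{eq:dual} and estimate \eqref{eq:flat} give
\begin{equation}\label{eq:zdual}
 \|z\|_{L^2(D_1)}\le\Bigl|\int_{\Psi(D_1)}(\rho\circ\Psi^{-1}):(\D u_\e-\widehat S\sigma_\e)\Bigr|+Cr^\alpha\mathcal A .
\end{equation}

\smallskip\noindent\textbf{Step 3: The commutator.}
Wherever the compliance is given by \(S\), its symmetry and \eqref{eq:cell} yield
\[
 \Sigma:(\D u_\e-\widehat S\sigma_\e)=\sigma_\e:\nabla(\chi\Sigma)-\diver(\Theta\Sigma):\nabla u_\e ,
\]
where the correctors are differentiated and evaluated in the fast variable. Let \(\zeta\) be a symmetric Lipschitz field compactly supported in that region and in \(\Psi(D_1)\). Take \(\Sigma=\zeta(x)\) and integrate by parts, using \(\diver\sigma_\e=0\) and the skew-symmetry of \(\Theta\). Constants may be subtracted from \(\chi\) and \(\Theta\). By \eqref{eq:X},
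\begin{equation}\label{eq:comm}
 \Bigl|\int\zeta:(\D u_\e-\widehat S\sigma_\e)\Bigr|\le C\|\nabla\zeta\|_{L^\infty}\,\e'(\X/\e')^{1/2}\mathcal A=C\varrho\|\nabla\zeta\|_{L^\infty}\mathcal A,
\end{equation}
where \(\varrho=(\e'\X)^{1/2}\le1\).

Let \(t=4L\varrho^{2/(d+3)}\ge4L\e'\). Extend \(\rho\), mollify it at scale \(t\), cut it off within distance \(t\) of \(\partial D_1\), and compose with \(\Psi^{-1}\). The resulting \(\zeta\) is admissible in \eqref{eq:comm}. By the smoothing and boundary-layer estimates,
\[
 \|\rho\circ\Psi^{-1}-\zeta\|\le Ct^{1/2},\qquad\|\nabla\zeta\|_{L^\infty}\le Ct^{-1-d/2}.
\]
The integral in \eqref{eq:zdual} is therefore at most \(C(t^{1/2}+\varrho t^{-1-d/2})\mathcal A\le C\varrho^{1/(d+3)}\mathcal A\). Scaling back proves the lemma.
\end{proof}

\begin{proposition}[Boundary Lipschitz estimate]\label{prop:bdry}
We have \(\mathcal E(x_0,r)\le CG\) for all \(r\ge\e\X(x_0/\e)\).
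\end{proposition}

\begin{proof}
Let \(\mathcal P\) be the set of affine maps \(\ell\) such that \(\D\ell=\widehat S\Sigma\) for some \(\Sigma\in\Sy\) with \(\Sigma n_0=g(x_0)\). This affine space is invariant under addition of constants and contains a map with \(|\nabla\ell|\le CG\). Define
\[
 H(r;v)=\frac1r\min_{\ell\in\mathcal P}\Bigl(\fint_{B_r^+}|v-\ell|^2\Bigr)^{1/2},\qquad H(r)=H(r;\widetilde u).
\]
Let \((\bar u,\bar\sigma)\) be given by Lemma~\ref{lem:comp}. For \(\ell\in\mathcal P\), the pair \((\bar u-\ell,\bar\sigma-\Sigma)\) has zero traction on the flat part. Lemmas~\ref{lem:cacc} and \ref{lem:const}(ii) give \(|\nabla^2\bar u|\le Cr^{-1}H(r;\bar u)\) in \(B_{r/4}^+\). The first-order Taylor polynomial of \(\bar u\) at the origin lies in \(\mathcal P\). Hence \(H(\theta r;\bar u)\le C\theta H(r;\bar u)\) for \(\theta\le1/4\).

Use this with the comparison at radius \(r/16\), and fix \(\theta\) small. We obtain
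\begin{equation}\label{eq:step}
 H(\theta r)\le\tfrac12H(r)+C\nu(r)\mathcal A(r)\qquad(r\ge16\e\X).
\end{equation}

Let \(r_j=\theta^jr_0\), and consider the indices with \(r_j\ge C_1\e\X\), where \(r_0\) and \(C_1\ge16\) are fixed below. Let \(\ell_j\) attain \(H(r_j)\), and let \(\mathcal A_*=\max_j\mathcal A(r_j)\). The triangle inequality gives
\begin{gather*}
 |\nabla\ell_{j+1}-\nabla\ell_j|\le C\bigl(H(r_j)+H(r_{j+1})\bigr),\qquad \mathcal A(r_j)\le G+H(r_j)+|\nabla\ell_j|,\\
 H(r_0)+|\nabla\ell_0|\le C\mathcal A(r_0).
\end{gather*}
Summing \eqref{eq:step} yields \(\sum_jH(r_j)\le2H(r_0)+C(r_0^\alpha+C_1^{-\gamma})\mathcal A_*\). Consequently
\[
 \mathcal A_*\le C\mathcal A(r_0)+C(r_0^\alpha+C_1^{-\gamma})\mathcal A_*,
\]
with \(C\) independent of \(r_0\) and \(C_1\). Choose these two constants so that the last term is absorbed. Proposition~\ref{prop:stab} gives \(\mathcal A(r_0)\le CG\), so \(\mathcal A_*\le CG\).

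The claim now follows from \eqref{eq:EA} and volume comparison. If \(r\ge r_0/4\), or if there is no admissible index, then \(r\) is bounded below and Proposition~\ref{prop:stab} applies directly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let \(x_0\in\partial\Omega\) be nearest to \(x\). Put \(R=|x-x_0|\) and \(\mathcal Y=\X(x/\e)+\X(x_0/\e)\), and let \(r\ge\e\mathcal Y\). If \(R\le4Lr\), then \(\mathcal E(x,r)\le C\mathcal E(x_0,5Lr)\le CG\). Otherwise Proposition~\ref{prop:int} applies in \(B_{R/2}(x)\), and
\[
 \mathcal E(x,r)\le C\mathcal E(x,R/2)\le C\mathcal E(x_0,2R)\le CG .
\]
This proves \eqref{eq:large}. Under (L), Theorem~\ref{thm:local} at scale \(\e/L\) bounds \(|\nabla u_\e|+|\sigma_\e|\) in \(\Omega\cap B_{c\e}(x)\) by
\[
 C\bigl(\mathcal E(x,\sqrt d\,\e)+G\bigr)\le C\bigl(\mathcal Y^{d/2}\mathcal E(x,\sqrt d\,\e\mathcal Y)+G\bigr)\le C\mathcal Y^{d/2}G .
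\]
In the periodic case \(\mathcal Y\le C\), which gives \eqref{eq:sup}.
\end{proof}

\section{Homogenization without coercivity}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\textbf{Step 1: A coercive system.}
Consider unknowns \(W=(u,\Theta)\), where \(u\) has \(m\) components and \(\Theta=(\Theta_{ijk})\), \(1\le i\le m\), is skew. Define constant linear maps \(\mathsf p,\mathsf d\) on gradients by
\[
 \mathsf p\nabla W=(\nabla u,\diver\Theta),\qquad(\mathsf d\nabla W)_{ijkl}=\partial_l\Theta_{ijk}+\partial_j\Theta_{ikl}+\partial_k\Theta_{ilj}.
\]
Let \(\B(x)\) be the symmetric coefficient with
\[
 \B(x)\xi:\xi=|\Gamma(x)\mathsf p\xi|^2+|\mathsf d\xi|^2 .
\]
For \(W\in C_c^\infty(\R^d)\), integration by parts gives \(\|\nabla\Theta\|^2=2\|\diver\Theta\|^2+\frac13\|\mathsf d\nabla W\|^2\). Since \(\mathsf p\nabla W\in\mathcal H\), condition (W) implies
\[
 \|\nabla W\|^2\le2\Lambda^2\int\B\nabla W:\nabla W .
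\]
Thus (E1) and (E2) apply to \(\B\). So does (E3) under the hypotheses of (ii), because \(\B\) is a pointwise function of \(\Gamma\). In this proof, \(\phi\) and \(\mathfrak m\) refer to this \(\B\).

For divergence-free \(J\in L^2(\R^d)\), the potential
\begin{equation}\label{eq:pot}
 \Theta_{ijk}=\Delta^{-1}(\partial_kJ_{ij}-\partial_jJ_{ik})
\end{equation}
satisfies \(\diver\Theta=J\), \(\mathsf d\nabla W=0\) and \(\|\nabla\Theta\|^2=2\|J\|^2\).

\smallskip\noindent\textbf{Step 2: The Lipschitz estimate.}
Let \(z=(\nabla u,J)\) be as in (i). Each row of \(J\) has zero total flux through \(\partial B_R\). Solving Neumann problems in \(B_{2R}\setminus\overline{B_R}\) therefore extends \(J\) to a divergence-free field on \(\R^d\) of comparable norm. Define \(\Theta\) by \eqref{eq:pot}. In \(B_R\) we then have \(\mathsf p\nabla W=z\), \(\B\nabla W=0\) and \(\|\nabla W\|_{L^2(B_R)}\le C\|z\|_{L^2(B_R)}\). Statement (i) follows from (E2).

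\smallskip\noindent\textbf{Step 3: The effective law.}
We have \(\widehat\B\xi:\xi'=\E[\B(\xi+\nabla\phi_\xi):(\xi'+\nabla\phi_{\xi'})]\). Hence \(\widehat\B\) is symmetric, and \(\xi\in\ker\widehat\B\) implies \(\Gamma\mathsf p(\xi+\nabla\phi_\xi)=0\). Set \(\widehat{\mathcal L}=\mathsf p(\ker\widehat\B)\), and choose a linear right inverse \(\xi:\widehat{\mathcal L}\to\ker\widehat\B\) of \(\mathsf p\).

We can do this with a universal bound. Define
\[
 \mathsf e(M,J)=\Bigl(M,\ \frac{J_{ij}\delta_{kl}-J_{ik}\delta_{jl}}{d-1}\Bigr),
\]
where \(l\) is the index of differentiation. Then \(\mathsf{pe}=\mathrm{Id}\) and \(\mathsf{de}=0\). If \(\xi\in\ker\widehat\B\), then \(\mathsf d\xi=\E[\mathsf d(\xi+\nabla\phi_\xi)]=0\). The difference \(\xi-\mathsf{ep}\xi\) is thus annihilated by every \(\B(x)\), and hence by \(\widehat\B\). So we may take the right inverse to be \(\mathsf e\). Put
\[
 P(y)\bar z=\bar z+\mathsf p\nabla\phi_{\mathsf e\bar z}(y)\qquad(\bar z\in\widehat{\mathcal L}).
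\]
Then \(\Gamma P=0\) and \(\E P=\mathrm{Id}\).

\smallskip\noindent\textbf{Step 4: Existence of \(z_0\).}
Let \(h\in L^2\), and fix a realization for which (W) and the ergodic theorem hold. By (W), \(\|z_\e-h\|\le\Lambda^2\|h\|\). By \eqref{eq:pot}, we can write \(z_\e-h=\mathsf p\nabla W_\e\) with \(\mathsf d\nabla W_\e=0\) and \(\|\nabla W_\e\|\le C\|h\|\). Then \(\B(x/\e)(\mathsf eh+\nabla W_\e)=0\). The symmetry of \(\B\) gives, for every constant \(\xi\),
\[
 \bigl(\B(\xi+\nabla\phi_\xi)\bigr)(x/\e):(\mathsf eh+\nabla W_\e)=0 .
\]
The first factor is divergence free and converges weakly to \(\widehat\B\xi\) in \(L^2_{\rm loc}\). Along a subsequence, \(\nabla W_\e\rightharpoonup\nabla W_0\). The div--curl lemma shows that \(\mathsf eh+\nabla W_0\) takes values in \(\ker\widehat\B\). Hence \(z_0=h+\mathsf p\nabla W_0\) lies in \(h+\mathcal H\), takes values in \(\widehat{\mathcal L}\), and satisfies \(\|z_0\|\le C\|h\|\).

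\smallskip\noindent\textbf{Step 5: The rate and uniqueness.}
Let \(z_0\in H^1\) be any deterministic field in \(h+\mathcal H\) with values in \(\widehat{\mathcal L}\). Put \(\zeta=\K_\e z_0\) and
\[
 \widetilde z=z_0+\mathsf p\nabla\bigl(\e\phi_{\mathsf e\zeta(x)}(x/\e)\bigr).
\]
By (E1) and (E3), the differentiated function belongs to \(H^1(\R^d)\) almost surely. Thus \(z_\e-\widetilde z\in\mathcal H\). Moreover,
\[
 |\widetilde z-P(x/\e)\zeta|\le|z_0-\zeta|+C\e|\phi(x/\e)||\K_\e\nabla z_0| .
\]
Since \(\Gamma(x/\e)\) annihilates both \(z_\e\) and \(P(x/\e)\zeta\), condition (W) and \eqref{eq:product} give
\[
 \|z_\e-P(x/\e)\zeta\|\le C\e\|(1+\mathfrak m(x/\e))\nabla z_0\|.
\]
By (E3) and Minkowski's inequality,
\begin{equation}\label{eq:genrate}
 \bigl[\|z_\e-P(x/\e)\K_\e z_0\|\bigr]_p\le C_p\,\e\|\nabla z_0\| .
\end{equation}
If \(h=0\), then \(z_\e=0\), and \eqref{eq:genrate} applies to every mollification of a solution \(z_0\in L^2\). Since \(\E P=\mathrm{Id}\), letting \(\e\to0\) shows that each mollification vanishes. This proves uniqueness. The map \(h\mapsto z_0\) is therefore linear, bounded and translation invariant, so \(\|\nabla z_0\|\le C\|\nabla h\|\). Now \eqref{eq:genrate} gives (ii).
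\end{proof}

\begin{proposition}[The admissible Lam\'e parameters]\label{prop:range}
Let \(\mu,\lambda\) be measurable, with \(0<\mu_1\le\mu(x)\le\mu_2\), \(\lambda(x)\in\R\cup\{\infty\}\) and \(\dist(\lambda(x),[-2\mu_2,-2\mu_1])\ge c_0>0\). Then the law \(J=2\mu\D u+\lambda(\diver u)\I\), understood as the Stokes law where \(\lambda=\infty\), satisfies \textup{(W)} with \(\Lambda=\Lambda(d,\mu_1,\mu_2,c_0)\). For every constant \(\lambda\in[-2\mu_2,-2\mu_1]\), the conclusion of Theorem~\ref{thm:general}\textup{(i)} fails for some constant \(\mu\in[\mu_1,\mu_2]\).
\end{proposition}

\begin{proof}
Put \(\mu_0=(\mu_1+\mu_2)/2\), \(b=(\lambda+2\mu_0)^{-1}\) and \(k=\max\{\|b\|_{L^\infty},(2\mu_0)^{-1}\}\). The hypothesis gives \((\mu_2-\mu_1)k<1\), with a gap depending only on \(\mu_1,\mu_2,c_0\). The law is \(\Gamma(\nabla u,J)=0\), where
\[
 \Gamma(\nabla u,J)=\bigl(J^a,\ (J^s-2\mu\D u)',\ \diver u-bh\bigr),\qquad h=\tfrac1d\tr J+\bigl(2\mu_0-\tfrac{2\mu}d\bigr)\diver u .
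\]
Let \((\nabla u,J)\in\mathcal H\) and \(\varrho=\|\Gamma(\nabla u,J)\|\). Up to an error of norm at most \(C\varrho\),
\[
 J=2(\mu-\mu_0)\D u+2\mu_0(\nabla u)^a+h\I-2\mu_0\N\nabla u .
\]
Choose \(v\in\dot H^1\) with \(\diver v=h\) and \((\nabla v)^a=2\mu_0(\nabla u)^a\). By \eqref{eq:null}, \(\|\D v\|^2=\|\diver v\|^2+\|(\nabla v)^a\|^2\), and the same holds for \(u\). The identity \(\int J:\nabla v=0\) and the last component of \(\Gamma\) give, respectively,
\[
 \|\D v\|\le(\mu_2-\mu_1)\|\D u\|+C\varrho,\qquad\|\D u\|\le k\|\D v\|+C\varrho .
\]
Hence \(\|\nabla u\|+\|J\|\le C\varrho\). This estimate is uniform along the path \((\mu_0+t(\mu-\mu_0),\,tb)\), \(0\le t\le1\). At \(t=0\) we have the constant-coefficient Stokes system, so the method of continuity gives surjectivity.

If \(\mu\) is constant and \(\lambda=-2\mu\), then every gradient field \(u\) is a solution, with \(J=-2\mu\N\nabla u\). Compactly supported ones contradict Theorem~\ref{thm:general}(i) as \(R\to\infty\).
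\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:stab}}\label{app:stab}

Let \(X\) be the sum in parentheses in \eqref{eq:stab}. The field \(\varphi=\nabla\Delta^{-1}(\mathbf 1_U\tr\pi)\) has a symmetric gradient, and \(\|\varphi\|_{H^1(U)}\le C\|\tr\pi\|\). Since
\[
 \int_U\pi:\nabla\varphi=\int_U(\pi^s)':\nabla\varphi+\tfrac1d\|\tr\pi\|^2,
\]
we get \(\|\pi\|\le C(\|(\pi^s)'\|+X)\). Korn's inequality gives \(\|z\|_{H^1}\le C(\|\pi\|+X)\). Finally,
\[
 \Lambda^{-1}\|(\pi^s)'\|^2\le\int_US\pi^s:\pi^s=\int_U\bigl[\pi:\nabla z-\pi^a:\nabla z-(\D z-S\pi^s):\pi^s\bigr]\le CX\bigl(\|z\|_{H^1}+\|\pi\|\bigr).
\]
These three inequalities imply \eqref{eq:stab}, and hence uniqueness. For \(S=\mathrm{Id}\), existence follows from Korn's inequality and the Lax--Milgram theorem. The set \(\M\) is convex and contains \(\mathrm{Id}\), so the method of continuity gives existence in general.\qed

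\section{Proof of Lemma~\ref{lem:cacc}}\label{app:cacc}

Represent the traction by \(F\) as in \eqref{eq:F}, so that \(\|F\|_{L^2(U_{2r})}\le Cr^{d/2}\|g\|_{L^\infty}\). Let \(r\le t\le2r\). We use the pressure argument of \cite[Appendix~C]{W}, with the exterior of the body in place of the elastic phase. Since \(|B_t\setminus U_t|\ge c|B_t|\), we can extend \(\tr\sigma\) by a constant to a function of mean zero on \(B_t\) with comparable norm. Solve the divergence equation in \(H_0^1(B_t)\) and test \eqref{eq:localweak} with the solution. This gives
\begin{equation}\label{eq:press}
 \|\sigma\|_{L^2(U_t)}\le C\bigl(\|\sigma'\|_{L^2(U_t)}+\|F\|\bigr).
\end{equation}

Put \(e(t)=\int_{U_t}(|\nabla u|^2+|\sigma|^2)\). For \(r\le t_1<t_2\le2r\), let \(\eta\) be a cutoff for \(B_{t_1}\subset B_{t_2}\), and let \(X=\|u-b\|/(t_2-t_1)+\|F\|\). Testing \eqref{eq:localweak} with \(\eta^2(u-b)\) gives
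\[
 \int\eta^2S\sigma:\sigma\le CX\bigl(e(t_2)^{1/2}+X\bigr).
\]
We have \(|\sigma'|^2+|\D u|^2\le2\Lambda S\sigma:\sigma\). By \eqref{eq:press} and Korn's inequality for \(\eta(u-b)\),
\[
 e(t_1)\le C\int\eta^2S\sigma:\sigma+CX^2\le\tfrac12e(t_2)+CX^2 .
\]
The iteration lemma \cite[Lemma~4.3]{HL} completes the proof.\qed

\end{document}
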